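\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textbf{A short proof of asynchronous exponential growth for the discrete growth-decay-fragmentation equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, using neither perturbation theorems for positive semigroups nor their Perron--Frobenius theory, of the theorem of Banasiak, Joel and Shindin that the discrete growth-decay-fragmentation semigroup is analytic and compact and has the Asynchronous Exponential Growth property.
\end{abstract}

\section{Introduction}\label{sec1}

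Rate equations for populations of clusters go back to Smoluchowski's work on coagulation, \cite{Smol}, and their linear counterparts describe break-up processes such as polymer degradation, see e.g.\ \cite{ZM}. Similar equations are used for animal groups and algal flocs, \cite{GL, Jack}. A living cluster also gains and loses members one at a time. When its size is an integer, this leads to a fragmentation system coupled with a birth-and-death system.

A basic question about such a model is whether it has Asynchronous Exponential Growth (AEG); that is, whether all solutions, after division by a common exponential factor, approach multiples of one size distribution. For continuous sizes this has been studied by spectral methods, \cite{DHT, MS}, by relative entropy, \cite{MMP}, and by Harris-type theorems, \cite{BCGM}. General accounts of the underlying theory can be found in \cite{AG, FGM}.

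For discrete sizes, analyticity and compactness of pure fragmentation semigroups in spaces with finite higher moments were obtained in \cite{Ban, BL}. Banasiak, Joel and Shindin, \cite{BJS}, proved both properties, together with AEG, for the model with growth and decay. They construct the semigroup by the theory of substochastic semigroups, identify the domain of its generator and obtain analyticity from the Arendt--Rhandi theorem, \cite{AR}. They then derive irreducibility from an explicit resolvent of the subdiagonal part of the equation, and conclude by the convergence theorem for irreducible semigroups, \cite[Theorem VI.3.5]{ENshort}. In \cite[Theorem 2.1]{BJS2} they extended the generation result to all moments of order greater than one. Kerr, Lamb and Langer, \cite{KLL}, treated pure fragmentation in general weighted $\ell^1$ spaces, again starting from substochastic perturbation theory.

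In this note we prove the main result of \cite{BJS}, that is, Theorem 2, item 2, Propositions 1 and 2 and Theorem 3 of the arXiv version, without this machinery. The argument rests on two observations. First, one inequality for the columns of the coefficient matrix makes the Neumann series for the resolvent converge in a whole half-plane, and the generator, its domain, analyticity, positivity and compactness can all be read off from that series. Second, once a conserved positive functional $h$ is known, the strict triangle inequality shows that the rescaled semigroup decays exponentially on $\Ker h$, and this is AEG. We use only the three textbook facts listed in Section \ref{sec2}. The ingredients are classical and are credited in Remarks \ref{rem1} and \ref{rem2}; the contribution is the shorter route. The results of \cite{BJS} outside the analytic regime are not needed and are not considered.

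\section{The model}\label{sec2}

Let $f_n$ be the number of clusters of size $n\geq 1$. Such a cluster grows by one unit at the rate $g_n\geq 0$, loses one unit at the rate $d_n\geq 0$ and splits at the rate $a_n$, where $a_1=d_1=0$ and $a_n>0$ for $n\geq 2$. A splitting $i$-cluster produces on average $b_{n,i}\geq 0$ clusters of size $n<i$, with
\begin{equation}
\sum_{n=1}^{i-1} n b_{n,i}=i,\qquad i\geq 2.
\label{mass}
\end{equation}
Writing $\theta_n=a_n+g_n+d_n$ and $g_0f_0=0$, we have the system
\begin{equation}
\frac{df_n}{dt}=-\theta_nf_n+g_{n-1}f_{n-1}+d_{n+1}f_{n+1}+\sum_{i=n+1}^\infty a_ib_{n,i}f_i,\qquad n\geq 1.
\label{model}
\end{equation}
Its right-hand side is $-\theta_nf_n+\sum_i p_{n,i}f_i$, where
\[
p_{i+1,i}=g_i,\qquad p_{i-1,i}=d_i+a_ib_{i-1,i},\qquad p_{n,i}=a_ib_{n,i}\quad (n\leq i-2),
\]
and all other $p_{n,i}$ vanish. Let $\Delta_n^{(k)}=n^k-\sum_{j<n}j^kb_{j,n}$. The hypotheses of \cite{BJS} are
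\begin{equation}
\liminf_{n\to\infty}\frac{a_n}{\theta_n}\frac{\Delta_n^{(m)}}{n^m}>0\quad\text{for some } m>1
\label{H1}
\end{equation}
and
\begin{equation}
\lim_{n\to\infty}(a_n+d_n)=\infty.
\label{H2}
\end{equation}
For irreducibility and AEG one also needs
\begin{equation}
g_n>0,\qquad n\geq 1.
\label{H3}
\end{equation}
This condition is not stated in the arXiv version of \cite{BJS}, but it is used there in the proof of irreducibility, and the AEG theorem is false whenever it fails, see Example \ref{ex2}.

From now on we fix an arbitrary $k>1$; the choice $k=m$ is allowed. We work in the space $X_k$ of complex sequences with
\[
\|f\|=\sum_{n=1}^\infty n^k|f_n|<\infty .
\]
Its dual $X_k^*$ consists of the sequences $h$ with $\sup_n n^{-k}|h_n|<\infty$, and $\langle h,f\rangle=\sum_n h_nf_n$. Moduli and inequalities are understood coordinatewise, a sequence is \emph{strictly positive} if all its terms are positive, and $\delta_i$ is the $i$-th coordinate vector. On the dense domain
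\[
D(T)=\{f\in X_k;\; (\theta_nf_n)_{n\geq 1}\in X_k\}
\]
we define
\[
[Tf]_n=-\theta_nf_n,\qquad [Pf]_n=\sum_{i=1}^\infty p_{n,i}f_i,\qquad U=T+P.
\]
Proposition \ref{prop1} will show that $P$ is well defined. As usual, $R(\lambda,U)=(\lambda-U)^{-1}$ and $s(U)=\sup\{\re\lambda;\;\lambda\in\sigma(U)\}$.

We shall use the following facts about operators in a complex Banach space.
\begin{enumerate}
\item[(F1)] If $L$ is densely defined and, for some $\omega\in\mathbb R$ and $C>0$, $R(\lambda,L)$ exists and satisfies $\|R(\lambda,L)\|\leq C/|\lambda-\omega|$ whenever $\re\lambda>\omega$, then $L$ generates an analytic $C_0$-semigroup $(G(t))_{t\geq0}$. In particular, for $t>0$ the operator $G(t)$ maps into $D(L)$ and $G'(t)=LG(t)$ is bounded, \cite[Section 3.7]{ABHN}.
\item[(F2)] If $L$ generates a $C_0$-semigroup $(G(t))_{t\geq0}$, then for $t>0$ and all $f$ we have $G(t)f=\lim_{j\to\infty}\bigl(\tfrac jt R(\tfrac jt,L)\bigr)^jf$, \cite[Theorem 1.8.3]{Pa}.
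\item[(F3)] The adjoint of a compact operator $S$ is compact and has the same spectral radius $r(S)=\lim_{j\to\infty}\|S^j\|^{1/j}$. If $r(S)>0$, then $S$ has an eigenvalue of modulus $r(S)$, \cite[Chapters 4 and 10]{Ru}.
\end{enumerate}

\section{Analysis of the off-diagonal part}\label{sec3}

\begin{proposition}\label{prop1}
If \eqref{H1} holds, then $P$ maps $D(T)$ into $X_k$ and there are $q\in(0,1)$ and $\omega>0$ such that
\begin{equation}
\|Pf\|\leq q\|(\lambda-T)f\|,\qquad f\in D(T),\quad \re\lambda\geq\omega.
\label{key}
\end{equation}
\end{proposition}
\begin{proof}
The function $x\mapsto \Delta_n^{(x)}/n^x=1-\sum_{j<n}(j/n)^xb_{j,n}$ is increasing and concave, and it vanishes at $x=1$ by \eqref{mass}. Hence
\[
\frac{\Delta_n^{(k)}}{n^k}\geq\min\left\{1,\frac{k-1}{m-1}\right\}\frac{\Delta_n^{(m)}}{n^m},
\]
so \eqref{H1} holds with $k$ in place of $m$. For $n\geq2$, the weighted column sums $c_n=n^{-k}\sum_j j^kp_{j,n}$ satisfy
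\begin{align*}
c_n&=g_n\left(1+\frac1n\right)^k+d_n\left(1-\frac1n\right)^k+a_n\left(1-\frac{\Delta_n^{(k)}}{n^k}\right)\\
&\leq\theta_n\left(\left(1+\frac1n\right)^k-\frac{a_n}{\theta_n}\frac{\Delta_n^{(k)}}{n^k}\right).
\end{align*}
Thus there is $q\in(0,1)$ such that $c_n\leq q\theta_n$ for all but finitely many $n$. Choose $\omega>0$ so that $c_n\leq q(\omega+\theta_n)$ for all $n$. If $\re\lambda\geq\omega$, then $\omega+\theta_n\leq|\lambda+\theta_n|$, and therefore
\[
\|Pf\|\leq\sum_{n=1}^\infty n^kc_n|f_n|\leq q\sum_{n=1}^\infty n^k|\lambda+\theta_n||f_n|=q\|(\lambda-T)f\|.\qedhere
\]
\end{proof}

\section{Growth-fragmentation semigroup}\label{sec4}

\begin{theorem}\label{th1}
Let \eqref{H1} hold.
\begin{enumerate}
\item The operator $(U,D(T))$ generates a positive analytic semigroup $(G(t))_{t\geq0}$ in $X_k$.
\item If \eqref{H2} also holds, then $G(t)$ is compact for every $t>0$.
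\end{enumerate}
\end{theorem}
\begin{proof}
ad 1.) Let $\re\lambda>\omega$. The operator $R(\lambda,T)$ is diagonal with entries $(\lambda+\theta_n)^{-1}$, so $\|R(\lambda,T)\|\leq1/|\lambda|$, while $\|PR(\lambda,T)\|\leq q$ by \eqref{key}. Since $\lambda-U=(I-PR(\lambda,T))(\lambda-T)$ on $D(T)$, the resolvent of $U$ exists and
\begin{equation}
R(\lambda,U)=R(\lambda,T)\sum_{j=0}^\infty[PR(\lambda,T)]^j,\qquad
\|R(\lambda,U)\|\leq\frac{1}{(1-q)|\lambda|}.
\label{res}
\end{equation}
As $|\lambda|\geq|\lambda-\omega|$, (F1) gives an analytic semigroup. For real $\lambda$ all terms of the series are positive operators, so the semigroup is positive by (F2).

ad 2.) By \eqref{H2}, the diagonal entries of $R(\lambda,T)$ tend to $0$, so it is a norm limit of operators of finite rank. Hence $R(\lambda,U)$ is compact by \eqref{res}, and so is $G(t)=R(\lambda,U)[(\lambda-U)G(t)]$, the bracket being bounded by (F1).
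\end{proof}

\begin{remark}\label{rem1}
Being a generator, $U$ is closed, so it coincides with its closure, denoted in \cite{BJS} by $Y_k$. The computation of $c_n$ is the moment calculation of \cite{BJS}, the concavity argument is taken from \cite[Theorem 2.1]{BJS2}, and \cite{BJS} also obtains compactness by factoring out $R(\lambda,T)$. Column bounds of the above type appear in \cite[Remark 1]{BJS} for the growth term and in \cite{KLL} for pure fragmentation. The Neumann series is the usual tool for perturbing sectorial operators, see \cite[Section 3.2]{Pa}; as far as we recall, it is applied to time-dependent pure fragmentation in \cite{KLL2}. The point here is that for a diagonal $T$ in an $\ell^1$ space the same constant $q<1$ serves for real and complex $\lambda$, so the series can replace all the perturbation theory used in \cite{BJS}.
\end{remark}

\section{Asynchronous exponential growth}\label{sec5}

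Throughout this section we assume \eqref{H1}, \eqref{H2} and \eqref{H3}.

\begin{proposition}\label{prop2}
If $0\neq f\geq0$ and $t>0$, then $G(t)f$ is strictly positive. In particular, the semigroup is irreducible.
\end{proposition}
\begin{proof}
Let $u(t)=G(t)f\geq0$ and $w_n(t)=e^{\theta_nt}u_n(t)$. For $t>0$,
\[
w_n'(t)=e^{\theta_nt}\sum_{i=1}^\infty p_{n,i}u_i(t)\geq0,
\]
so $w_n$ is nonnegative and nondecreasing on $[0,\infty)$. Fix $t>0$. The set $J=\{n;\;u_n(t)>0\}$ contains the support of $f$ and hence is not empty. If $i\in J$ and $p_{n,i}>0$, then $w_n'(t)>0$, so $w_n(t)>0$ and $n\in J$. By \eqref{mass} and $a_i>0$, for each $i\geq2$ there is $n<i$ with $p_{n,i}>0$; thus $\min J=1$. Since $p_{i+1,i}=g_i>0$ for all $i$, we get $J=\mathbb N$.
\end{proof}

\begin{proposition}\label{prop3}
There are $s\in\mathbb R$ and a strictly positive $h\in X_k^*$ such that $V(t)=e^{-st}G(t)$ satisfies
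\begin{equation}
\langle h,V(t)f\rangle=\langle h,f\rangle,\qquad f\in X_k,\quad t\geq0.
\label{cons}
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop2}, $G(1)\delta_1\geq\gamma\delta_1$ for some $\gamma>0$, and iterating gives $r(G(1))\geq\gamma$. Put $s=\ln r(G(1))$, so that $S=V(1)$ is positive and compact, with $r(S)=1$.

By (F3), $S^*\phi=\mu\phi$ for some $\phi\neq0$ and $|\mu|=1$. Positivity gives $(S^*)^j|\phi|\geq|\phi|$ for all $j$. Hence, for $\rho>1$,
\[
\psi_\rho:=(\rho-S^*)^{-1}|\phi|=\sum_{j=0}^\infty\rho^{-j-1}(S^*)^j|\phi|\geq\frac{|\phi|}{\rho-1}.
\]
Thus $\|\psi_\rho\|\to\infty$ as $\rho\downarrow1$, and the unit vectors $v_\rho=\psi_\rho/\|\psi_\rho\|\geq0$ satisfy $\rho v_\rho-S^*v_\rho\to0$. As $S^*$ is compact, $S^*v_\rho$, and therefore $v_\rho$, converges along a sequence $\rho\downarrow1$. The limit $v$ satisfies $0\neq v\geq0$ and $S^*v=v$.

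The function $t\mapsto\langle v,V(t)f\rangle$ is then $1$-periodic, so the functional
\[
\langle h,f\rangle:=\int_0^1\langle v,V(t)f\rangle\,dt
\]
satisfies \eqref{cons}. Finally, $h_n=\langle h,\delta_n\rangle>0$ by Proposition \ref{prop2}.
\end{proof}

\begin{theorem}\label{th2}
Let \eqref{H1}, \eqref{H2} and \eqref{H3} hold and let $k>1$. Then the semigroup generated by $U$ in $X_k$ is positive, analytic, compact and irreducible. Moreover, there are strictly positive $\mathbf e\in X_k$ and $h\in X_k^*$ and constants $M\geq1$, $\epsilon>0$ such that
\begin{equation}
\bigl\|e^{-s(U)t}G(t)f-\langle h,f\rangle\mathbf e\bigr\|\leq Me^{-\epsilon t}\|f\|,\qquad f\in X_k,\quad t\geq0.
\label{AEG}
\end{equation}
\end{theorem}
\begin{proof}
The first statement is contained in Theorem \ref{th1} and Proposition \ref{prop2}. Take $s$, $h$ and $V$ from Proposition \ref{prop3} and let $S=V(1)$. By \eqref{cons}, the closed subspace $Z=\Ker h$ is invariant under $V(t)$.

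Suppose that $Sy=\mu y$ with $0\neq y\in Z$. Since $\sum_nh_ny_n=0$ and all $h_n>0$, the nonzero coordinates of $y$ do not all have the same argument. All matrix entries of $S$ are positive by Proposition \ref{prop2}, so the triangle inequality $|Sy|\leq S|y|$ is strict in every coordinate. Therefore
\[
|\mu|\langle h,|y|\rangle=\langle h,|Sy|\rangle<\langle h,S|y|\rangle=\langle h,|y|\rangle;
\]
that is, $|\mu|<1$. Since $S|_Z$ is compact, (F3) gives $r(S|_Z)<e^{-\epsilon}$ for some $\epsilon>0$. As $V$ is bounded on $[0,1]$, there is $C\geq1$ such that
\begin{equation}
\|V(t)y\|\leq Ce^{-\epsilon t}\|y\|,\qquad y\in Z,\quad t\geq0.
\label{decay}
\end{equation}

Let $z=\delta_1/h_1$. The vectors $V(\tau)z-z$, $0\leq\tau\leq1$, form a bounded subset of $Z$, so \eqref{decay} gives $\|V(t+\tau)z-V(t)z\|\leq C'e^{-\epsilon t}$ for these $\tau$. Summing over unit time steps, we see that $V(t)z$ has a limit $\mathbf e$ as $t\to\infty$. Then $\mathbf e\geq0$, $\langle h,\mathbf e\rangle=1$ and $V(t)\mathbf e=\mathbf e$ for all $t\geq 0$, and $\mathbf e$ is strictly positive by Proposition \ref{prop2}. For any $f\in X_k$ we have $f-\langle h,f\rangle\mathbf e\in Z$, and hence
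\[
\|V(t)f-\langle h,f\rangle\mathbf e\|=\|V(t)(f-\langle h,f\rangle\mathbf e)\|\leq C(1+\|h\|\|\mathbf e\|)e^{-\epsilon t}\|f\|.
\]
In particular, $V$ is bounded, so $s(U)\leq s$. On the other hand, $G(t)\mathbf e=e^{st}\mathbf e$ gives $U\mathbf e=s\mathbf e$. Thus $s=s(U)$ and \eqref{AEG} follows.
\end{proof}

\begin{remark}\label{rem2}
The proof of Proposition \ref{prop2} is the accessibility argument familiar from Markov chains. The construction of $v$ is a standard proof of the Krein--Rutman theorem, \cite{KR}, included for completeness. The use of the strict triangle inequality goes back to the theorems of Perron and Jentzsch on positive matrices and kernels, \cite{Je}. An elementary treatment of a more general Krein--Rutman theorem for semigroups is given in \cite[Theorem 5.3]{MS}. The sequence space lets us avoid any discussion of poles of the resolvent, spectral projections or the structure of the boundary spectrum.
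\end{remark}

\begin{remark}
The factor $\|f\|$ in \eqref{AEG} is omitted in the arXiv version of \cite{BJS}. By homogeneity, the estimate there has to be read on the unit ball, or with $M$ depending on $f$. As in \cite{BJS}, the rate $\epsilon$ is not explicit.
\end{remark}

\section{Examples}\label{sec6}

\begin{example}\label{ex1}
For uniform binary fragmentation, $b_{n,i}=2/(i-1)$, we have $\Delta_n^{(2)}=n(n+1)/3$. Hence Theorem \ref{th2} applies in every $X_k$, $k>1$, provided $a_n\to\infty$, $g_n>0$ and $g_n+d_n=O(a_n)$.
\end{example}

The next example shows that \eqref{H3} costs no generality: under \eqref{H1} and \eqref{H2}, it is equivalent to the conclusion of Theorem \ref{th2}.

\begin{example}\label{ex2}
Suppose that $g_N=0$ for some $N$. Then the span of $\delta_1,\ldots,\delta_N$ is a finite dimensional subspace of $D(T)$ invariant under $U$, and hence under $G(t)$. If \eqref{AEG} held, $h_1\mathbf e=\lim_{t\to\infty}e^{-s(U)t}G(t)\delta_1$ would lie in this span, so $h$ and $\mathbf e$ could not both be strictly positive.
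\end{example}

Without \eqref{H3}, estimate \eqref{AEG} may fail even if no positivity is required of $h$ and $\mathbf e$.

\begin{example}\label{ex3}
Let $d_n=0$ for all $n$, $g_2=2$ and $g_n=0$ for $n\neq2$. Let $a_2=a_3=1$, $b_{1,2}=2$, $b_{2,3}=3/2$ and $a_n=b_{1,n}=n$ for $n\geq4$, with all other $b_{n,i}$ equal to $0$. Then \eqref{mass}, \eqref{H1} and \eqref{H2} hold. The resolvent is compact, so $\sigma(U)$ consists of eigenvalues. An eigenvector with $f_n\neq0$ for some $n\geq4$ has the eigenvalue $-n$, and the upper left $3\times3$ block of $U$ has the eigenvalues $0,0,-4$. Thus $s(U)=0$, whereas $f(t)=(2t,1,2,0,0,\ldots)$ is an unbounded solution of \eqref{model}.
\end{example}

\end{document}
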